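# A limit law for the upper Kolmogorov complexity of ergodic time series

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two measures based on the Lempel–Ziv algorithm have been applied to river flow: the lower (KLL) and the upper (KLU) Kolmogorov complexity. The KLL estimates the entropy rate $h$. We determine what the KLU estimates. For every stationary ergodic finite-alphabet source with $h>0$, the logarithmic average of $\mathrm{KLU}(N)/\log_2N$ converges in $L^1$ to
$$\kappa=h^{-1}\,E[-\ln(U+V'-UV')].$$
Here $U$ is the conditional probability of the observed symbol given its past, and $V'$ is an independent copy of its conditional probability given its future. No mixing is assumed, so seasonal and long-memory series are included. For non-lattice sources the ratio itself converges, outside a set of lengths of logarithmic density zero. For the fair coin it oscillates. Binary sources satisfy $\kappa\le\log_2(4/3)$, with equality only for the fair coin. The KLL and the KLU can rank two sources in opposite orders.

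## 1 Introduction

Hydrologists use complexity measures to compare flow regimes and to detect changes in them. Mihailović et al. [1] encoded the monthly flows of the Miljacka and Bosnia rivers as binary strings and reported a loss of complexity in 1946–1965. Besides the usual KLL they introduced the KLU, which counts the components of the primitive history of Lempel and Ziv [2]. Its values lay between about 4 and 5 and increased with the length of the record. Later river studies such as [3] rely on the KLL, whose limit is the entropy rate for every ergodic source [4,5].

To our knowledge there is no corresponding theorem for the KLU. The eigenvalue profile that underlies it has been related to nonlinear complexity [6]. The same count, as the number of irreducible values in the longest previous factor array, is a repetitiveness measure for text indexing, which Becker et al. [7] study in the worst case and experimentally. Related substring counts have average-case analyses for memoryless or mixing sources [8,9], where logarithmic constants and small oscillations are familiar.

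The difficulty is that the KLU depends on ratios of return times of words. The Ornstein–Weiss theorem [5] gives only the exponential order of these times. Without mixing, the occurrences of long words can cluster strongly [10], and this is in fact generic [11]. Downarowicz and Lacroix [10] showed by an entropy argument that the symbols following successive occurrences of a long word are nearly independent. Our Lemma 2 adapts their idea to the symbols on both sides.

The purpose of this paper is (i) to prove a limit law for the KLU under the hypotheses of the entropy theorem, with $h>0$, (ii) to show when averaging over the length can be dropped, and (iii) to find the sharp upper bound for binary series and the consequences for the values in [1].

## 2 Method

*2.1. Description of the KLU complexity*

Let $L_n$ be the length of the longest suffix of $X_1^n=X_1\dots X_n$ that also occurs in $X_1^{n-1}$, with $L_0=0$. The eigenfunction of [2] is $n-L_n$, and a component of the primitive history ends whenever it increases. Put
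$$\xi_n=\mathbf 1\{L_n\le L_{n-1}\},\qquad c(N)=\sum_{n\le N}\xi_n,\qquad \mathrm{KLU}(N)=c(N)\frac{\log_2N}{N}.$$
Counting an unfinished last component adds at most 1 to $c(N)$ and affects nothing below.

*2.2. Definition of the constant*

Let $(X_n)_{n\in\mathbb Z}$ be stationary and ergodic on a finite alphabet, with shift $T$ and entropy rate $h>0$ in nats. Write $H_k=H(X_1^k)$. Evaluating probabilities at the observed symbols, set
$$U=P(X_0\mid X_{-\infty}^{-1}),\qquad V=P(X_0\mid X_1^\infty).$$
Both $-\ln U$ and $-\ln V$ have mean $h$. Define
$$\rho(u,v)=u+v-uv,\qquad \gamma(u)=E[-\ln\rho(u,V)],\qquad \kappa=E\gamma(U)/h. \tag{1}$$
Since $v\le\rho(u,v)\le1$, the function $\gamma$ is continuous on $[0,1]$ with values in $[0,h]$. Also $\kappa>0$, because neither $U$ nor $V$ is almost surely 1.

The source is *non-lattice* if $V^{i\theta}=\varphi\circ T/\varphi$ has no measurable solution with $|\varphi|=1$ for any real $\theta\ne0$. This is the standard criterion for weak mixing of the suspension flow with roof $-\ln V$.

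These assumptions cover an ergodic flow series encoded with a fixed threshold, provided the encoded series has positive entropy. An annual cycle is included by choosing the starting month at random.

*2.3. Return times*

For $s\ge1$, let $\lambda(s)$ be the largest $k\ge0$ with $X_{-k-s}^{-1-s}=X_{-k}^{-1}$. Put
$$R_k=\min\{s:\lambda(s)\ge k\},\qquad R_k^*=\min\{s:\lambda(s)\ge k,\ X_{-s}=X_0\}.$$
We use two classical facts:
$$k^{-1}\ln R_k\to h\ \text{ a.s.},\qquad E\ln R_k\le H_k. \tag{2}$$
The first is from [5]. The second follows from Kac's formula [12] and Jensen's inequality. Both hold also for forward return times.

For $t\ge1$, let $\eta(t)=1$ if every $s\le t$ that maximizes $\lambda(s)$ has $X_{-s}\neq X_0$, and $\eta(t)=0$ otherwise. Thus $\eta$ is the indicator of $\bigcup_k[R_k,\min(R_{k+1},R_k^*))$. Write
$$\eta^n(t)=\eta(t)\circ T^n,\qquad \bar\eta(t)=\eta(t)-\gamma(U)/h\in[-1,1].$$

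*2.4. The reference model*

Take independent sequences $(U_n)_{n\ge0}$ and $(V_i)_{i\in\mathbb Z}$, distributed as $(U\circ T^n)$ and $(V\circ T^{-i})$. Put $u_n=U_0\cdots U_{n-1}$ and $\pi_i=V_1\cdots V_i$, with $u_0=\pi_0=1$. Given these sequences, attach independent marks $(\ell_j,e_j)$ to the points $\tau_1<\tau_2<\cdots$ of a unit Poisson process, with
$$P(\ell_j\ge i,\ e_j\ge n)=\pi_iu_n\qquad(i,n\ge0).$$

Among the first $j$ marks with $e\ge n$, call those with the largest $\ell$ the *leaders*. Let $\zeta^n_j=1$ if there are leaders and all of them have $e=n$, and let $\zeta_j^n=0$ otherwise. Put $\zeta^n(t)=\zeta^n_j$ for $\tau_j\le t<\tau_{j+1}$, and $\zeta^n(t)=0$ for $t<\tau_1$.

## 3 Estimates and computations

We compare the occurrences of a long word with the reference model, treating their spacing and their neighbouring symbols separately. The abbreviation w.h.p. means "with probability tending to one".

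*3.1. Spacing of the occurrences*

**Lemma 1.** *For each $M$, let $(g_j)_{j\in\mathbb Z}$ be a stationary positive sequence. Put $J=2^M$, $t_j=g_1+\dots+g_j$, $A=\ln(t_J/g_1)$ and $A'=\ln(t_J/g_J)$. Let $M\to\infty$.*

*(a) If $A/M$ and $A'/M$ are tight, then $A,A'\ge\ln J-o_P(M)$.*

*(b) If $A,A'\le\ln J+o_P(M)$, then for fixed $C$, uniformly over sequences $a_j\in[0,1]$ that change value at most $CM$ times,*
$$\sum_{j<J}a_j\ln\frac{t_{j+1}}{t_j}=\sum_{j<J}a_j\ln\frac{j+1}{j}+o_P(M).$$

*Proof.* Let $\nu$ be uniform on $\{1,\dots,J\}$ and independent of the sequence.

(a) We have $\sum_{j\le J}g_j/t_j\le1+A$. By Markov's inequality, $g_\nu/t_\nu\le M^2/J$ w.h.p. The smaller ratio $g_\nu/(g_{\nu-J+1}+\dots+g_\nu)$ has the law of $e^{-A'}$. Hence $A'\ge\ln J-2\ln M$ w.h.p. Reversing the sequence gives the bound for $A$.

(b) The ratio $t_J/g_\nu$ is at most the sum of two variables distributed as $e^A$ and $e^{A'}$. Hence $Y=Jg_\nu/t_J\ge e^{-o_P(M)}$.

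For $0\le i<M$, let $S,S'$ be the sums over the two halves of the dyadic block of length $2^{i+1}$ containing $\nu$. Put $x_i=|S-S'|/(S+S')$. Then $Y=\prod_i(1\pm x_i)$. When the blocks are revealed from largest to smallest, each $x_i$ is known before its sign, and the sign is fair. Since $(\sqrt{1+x}+\sqrt{1-x})/2\le e^{-x^2/8}$, we obtain, as in Kakutani's product argument,
$$E\Big[\sqrt Y\exp\Big(\tfrac18\sum_i x_i^2\Big)\Big]\le1.$$
Thus $\sum x_i^2=o_P(M)$. As $x_i\le1$, also $\sum Ex_i^2=o(M)$. By stationarity, $x_i$ has the law of the same ratio for any two adjacent blocks of length $2^i$.

Fix $d\ge1$. Call the range $[2^i,2^{i+1}]$ *good* if $i\ge d$ and the $2^{d+1}$ consecutive blocks of length $2^{i-d}$ in $\{1,\dots,2^{i+1}\}$ have sums within a factor $1+2^{-d}$ of one another. For $i\ge d$ this fails with probability at most $C_dEx_{i-d}^2$. So only $o_P(M)$ of the $M$ ranges are bad.

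On a good range, $y_j=\ln(t_j/j)$ oscillates by at most $\varepsilon=4\cdot2^{-d}$. On any range, its total variation is at most $\ln(t_{2^{i+1}}/t_{2^i})+\ln2$. The terms $\ln(t_{2^{i+1}}/t_{2^i})$ sum to $A$, and each good one is at least $\ln2-\varepsilon$. The total variation over the bad ranges is therefore at most $\varepsilon M+o_P(M)$.

The good ranges split into at most $(C+1)M$ pieces on which $a_j$ is constant. Hence
$$\Big|\sum_{j<J} a_j(y_{j+1}-y_j)\Big|\le(C+2)\varepsilon M+o_P(M).$$
Let $d\to\infty$. ∎

*3.2. Symbols around the occurrences*

Fix $m,r\ge1$, and let $k$ be uniform on $\{0,\dots,K-1\}$ and independent of $X$. Put $W=X_{-k}^{-1}$. List the lags $s$ with $W\circ T^{-s}=W$ as
$$\dots<t_{-1}<t_0=0<t_1=R_k<\cdots.$$
Let $Z_0=(X_{-k-m}^{-k-1},X_0^{r-1})$ and $Z_j=Z_0\circ T^{-t_j}$. The first return map preserves the measure on each cylinder. Therefore $(Z_j,\,t_j-t_{j-1})_j$ is stationary given $(k,W)$.

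For $j\ne0$, let $\ell_j\le m$ and $e_j\le r$ be the numbers of symbols by which the match at lag $t_j$ extends to the left and to the right of $W$.

**Lemma 2.** *For fixed $m,r,J$, as $K\to\infty$, the pair $\big(U,(\ell_j,e_j)_{0<|j|\le J}\big)$ converges in law to $U_0$ together with $2J$ marks of the reference model, capped at $m$ and $r$.*

*Proof.* Let $\mathcal P=X_{-\infty}^{-K-m-1}$, and consider the mutual informations $b_i=I(\mathcal P;X_{-i}^{-1})$. They are nondecreasing in $i$, and $b_{K+m}=H_{K+m}-(K+m)h=o(K)$. For each value of $k$, the chain rule gives
$$I(\mathcal P;Z_0\mid W)\le b_{k+m}-b_k+\big[H(X_0^{r-1}\mid X_{-k-m}^{-1})-rh\big].$$
The bracket tends to zero as $k\to\infty$. The differences sum over $k<K$ to at most $mb_{K+m}$. So the average of the left side over $k$ tends to zero. By Pinsker's inequality, redrawing $Z_0$ from its law given $(k,W)$ changes the law of $(k,W,\mathcal P,Z_0)$ by $o(1)$ in total variation.

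By (2), $t_1>K+m+r$ w.h.p. On this event $Z_1,\dots,Z_{2J}$ agree with functions of $(k,W,\mathcal P)$, namely the surroundings of the first $2J$ occurrences at lags above $K+m+r$. Thus $Z_0$ is conditionally independent of $Z_1,\dots,Z_{2J}$ given $(k,W)$, up to $o(1)$ in total variation. By stationarity we may apply this to $Z_{-J},Z_{-J+1},\dots$ in turn. Hence $Z_{-J},\dots,Z_J$ are conditionally independent and identically distributed, up to $o(1)$.

Under that product law, given $(k,W,Z_0)$, the marks are independent and the event $\{\ell_j\ge i,e_j\ge n\}$ has probability
$$\prod_{l=1}^{i}P(X_{-k-l}\mid X_{-k-l+1}^{-1})\prod_{l=0}^{n-1}P(X_l\mid X_{-k-i}^{l-1}).$$
By martingale convergence and stationarity, these factors differ from $V\circ T^{-k-l}$ and $U\circ T^l$ by $o(1)$ in probability. Since $k$ is uniform, ergodicity makes the vectors $(V\circ T^{-k-l})_{1\le l\le m}$ and $(U\circ T^l)_{0\le l<r}$ independent in the limit. ∎

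*3.3. Comparison with the reference model*

In this subsection $r$ is fixed, and we let first $K\to\infty$ and then $m\to\infty$. We may thus apply Lemma 1 along any sufficiently fast sequence $K=K(m)$. Since $-m^{-1}\ln\pi_m\to h$, we can choose $J=2^{M(m)}$ so that $\ln J\sim mh$ and $J\pi_m\to0$ in probability.

For $\Phi:\{0,1\}^r\to[0,1]$, put
$$\Delta_k=\ln\frac{R_{k+m}}{R_k},\qquad I_k(\Phi)=\int_{R_k}^{R_{k+m}}\Phi(\eta^0(t),\dots,\eta^{r-1}(t))\frac{dt}t,$$
$$S(\Phi)=\sum_{j<J}\Phi(\zeta_j^0,\dots,\zeta_j^{r-1})\ln\frac{j+1}j.$$
The sum $S(\Phi)$ is defined both for the marks of the source and for those of the model.

**Lemma 3.** *For the source, $E|\Delta_k-mh|=o(m)$ and $E|I_k(\Phi)-S(\Phi)|=o(m)$. In the model,*
$$S(\Phi)=\int_1^J\Phi(\zeta^0(t),\dots,\zeta^{r-1}(t))\frac{dt}t+o_P(m).$$

*Proof.* Telescoping over $k$ and using (2) gives $E\Delta_k\le mH_{K+m}/K\to mh$. The same holds for the analogue $\Delta_k'$ defined with forward return times.

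By Lemma 2 and the choice of $J$, w.h.p. $\ell_j<m$ for all $0<|j|\le J$. On this event,
$$\ln(t_J/t_1)\le\Delta_k,\qquad \ln(t_{-J}/t_{-1})\le\Delta_k'.$$
For the gaps $g_j=t_j-t_{j-1}$, the left sides have the laws of $A$ and $A'$. Lemma 1(a) gives $\Delta_k,\Delta'_k\ge mh-o_P(m)$. Together with the bound on the means, this shows that $\Delta_k/m$ and $\Delta_k'/m$ tend to $h$ in $L^1$. Hence Lemma 1(b) applies, and $\ln(R_{k+m}/t_J)=o_P(m)$.

Let $j_0$ be the first positive index with $e_j=r$. It is tight by Lemma 2. For $n<r$, a lag matches at least $n+k$ symbols to the left of position $n$ exactly when it is some $t_j$ with $e_j\ge n$. On the event above, and for $j\le J$, the length of that match is $n+k+\ell_j$. Consequently
$$\eta^n(t)=\zeta^n_j\qquad\text{for }t_j\le t<t_{j+1},\ j_0\le j<J.$$
Each $\zeta_j^n$ changes at most twice for each value of the leaders' $\ell$, so at most $2m$ times in all. Lemma 1(b) now gives $I_k(\Phi)=S(\Phi)+o_P(m)$. It also gives $\ln(t_{j_0}/t_1)=o_P(m)$, so the initial indices are negligible. The bounds $I_k\le\Delta_k$ and $S\le\ln J$ upgrade the estimate to $L^1$.

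In the model, apply Lemma 1(b) to the exponential gaps, and use $\ln\tau_1=O_P(1)$ and $\tau_J/J\to1$. ∎

**Lemma 4.** $E\big|\int_{R_k}^{R_{k+m}}\bar\eta(t)\,dt/t\big|=o(m)$.

*Proof.* In the model, let $\alpha_i$ be the first point with $\ell\ge i$. Let $\beta_i$ be the first point with either $\ell\ge i+1$, or $\ell\ge i$ and $e\ge1$. Then $\zeta^0$ is the indicator of $\bigcup_i[\alpha_i,\beta_i)$.

Given the $U$'s and $V$'s, these times are exponential with rates $\pi_i$ and $\pi_i\rho(U_0,V_{i+1})$. Therefore
$$\int_{\alpha_0}^{\alpha_m}\zeta^0(t)\frac{dt}t=-\sum_{i<m}\ln\rho(U_0,V_{i+1})+\sum_{i<m}(G_i'-G_i), \tag{3}$$
where each $G_i$ and $G_i'$ is conditionally the logarithm of a standard exponential variable. The first term is $m\gamma(U_0)+o_P(m)$ by the ergodic theorem, since $U_0$ is independent of the $V$'s.

For the second sum, consider two nested sets of marks whose rates have ratio $\varepsilon\le1/2$. Deleting the points of the smaller set makes the two first arrival times independent. It changes the first arrival of the larger set with probability $\varepsilon$. By Hölder's inequality and bounded fourth moments, the two logarithms have covariance $O(\varepsilon^{1/4})$. For indices $i<i'$ the ratio is at most $\pi_{i'}/\pi_{i+1}$, which tends to zero in probability as $i'-i\to\infty$. So the second sum in (3) has second moment $o(m^2)$.

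Also $\ln\alpha_m=\ln J+o_P(m)$. For $r=1$ and $\Phi(z)=z$, Lemma 3 thus gives $S(\Phi)=m\gamma(U_0)+o_P(m)$ in the model. Lemma 2 and the continuity of $\gamma$ transfer this to the source, with $U$ in place of $U_0$. The two $L^1$ estimates of Lemma 3 finish the proof. ∎

*3.4. Effect of the finite record*

From now on $K=\lceil2h^{-1}\ln N\rceil$. By (2), $R_K>2N$ w.h.p.

**Lemma 5.** *For fixed $i\ge0$, $\ \sum_{n\le N}n^{-1}E|\xi_{n+i}-\eta^i(n)\circ T^n|=o(\ln N)$.*

*Proof.* Let $\lambda^*(s)=(\lambda(s)+1)\mathbf 1\{X_{-s}=X_0\}$. Then $\eta(t)=\mathbf 1\{\max_{s\le t}\lambda^*\le\max_{s\le t}\lambda\}$. For the record $X_{-n+1}^0$ with $n\ge2$,
$$L_{n-1}=\max_{s<n}\min(\lambda(s),n-1-s),\qquad L_n=\max_{s<n}\min(\lambda^*(s),n-s).$$
Suppose $R_K>2N$. Up to time $2N$, the running maxima of $\lambda$ and $\lambda^*$ are at most $K$. They change only at the points $R_k,R_k^*$ with $k<K$. If $n>K+1$ and none of these points lies in $[n-K-1,n+i]$, the truncations have no effect, and $\xi_{n+i}\circ T^{-n-i}=\eta(n)$.

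There are only $O(K^2)$ other values of $n$, so their reciprocals sum to $O(\ln\ln N)$. Stationarity gives the claim. ∎

## 4 Results and comments

*4.1. The general limit law*

**Theorem 1.** *For every stationary ergodic finite-alphabet source with $h>0$,*
$$\frac1{\ln N}\sum_{n=2}^N\frac1n\cdot\frac{\mathrm{KLU}(n)}{\log_2n}\longrightarrow\kappa\quad\text{in }L^1.$$

*Proof.* The sum equals $\sum_{n\le N}\xi_n/n+O(1)$. By the ergodic theorem, the logarithmic average of $\gamma(U\circ T^n)/h$ tends to $\kappa$. By Lemma 5 it is enough to prove that $E|D_N|=o(\ln N)$, where
$$D_N=\sum_{n<N}\ln(1+1/n)\;\bar\eta(n)\circ T^n.$$
With $F=\operatorname{sign}D_N$, stationarity gives
$$E|D_N|=E\int_1^N(F\circ T^{-\lfloor t\rfloor})\,\bar\eta(t)\frac{dt}t. \tag{4}$$

*Step 1: smoothing the weight.* Fix $\delta\in(0,1)$. Let $F_j$ be the average of $F\circ T^{-\lfloor t\rfloor}$ over the cell $[e^{j\delta},e^{(j+1)\delta})$ with respect to $dt/t$. Let $f(t)=F_j$ on that cell for $t<N$, and $f(t)=0$ for $t\ge N$. When $R_K>N$, the function $\bar\eta$ has at most $2K$ jumps in $[1,N]$. Replacing the weight in (4) by $f$ then changes the integral by at most $2\delta(2K+1)$.

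*Step 2: variation of the smoothed weight.* We use a standard square function estimate (compare [13]). The spectral multiplier $\mu_j(\theta)$ of the map $F\mapsto F_j$ satisfies, for $0<|\theta|\le\pi$,
$$|\mu_j(\theta)-1|\le e^{(j+1)\delta}|\theta|,\qquad|\mu_j(\theta)|\le \frac{C_\delta}{e^{j\delta}|\theta|}.$$
The second bound follows by integration by parts. Thus $\sum_j|\mu_{j+1}-\mu_j|^2\le C'_\delta$, and the spectral theorem gives $\sum_jE|F_{j+1}-F_j|^2\le C'_\delta$. By Cauchy–Schwarz, the total variation of $f$ satisfies $E\,\mathrm{TV}(f)=O_\delta(\sqrt{\ln N})$.

*Step 3: summation.* Fix $m$ and $k_0\in\{0,\dots,m-1\}$. When $R_K>N$, the range $[1,N]$ is covered by $[1,R_{k_0})$ and the intervals $[R_k,R_{k+m})$ with $k\equiv k_0\pmod m$ and $k<K$. On each of the latter, replacing $f$ by $f(R_k)$ costs at most
$$\Delta_k\operatorname{osc}f\le mh\operatorname{osc}f+2|\Delta_k-mh|.$$
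Averaging over $k_0$ gives
$$\Big|\int_1^Nf\bar\eta\frac{dt}t\Big|\le\ln R_m+mh\,\mathrm{TV}(f)+\frac1m\sum_{k<K}\Big(\Big|\int_{R_k}^{R_{k+m}}\bar\eta\frac{dt}t\Big|+2|\Delta_k-mh|\Big).$$
The event $R_K\le N$ contributes $o(\ln N)$ to (4). By Lemmas 3 and 4,
$$\limsup_N E|D_N|/\ln N\le8\delta/h+\varepsilon_m,\qquad\text{with }\varepsilon_m\to0.$$
Let $m\to\infty$ and $\delta\to0$. ∎

*4.2. Convergence without averaging*

**Theorem 2.** *If the source is also non-lattice, then*
$$\frac1{\ln N}\sum_{n\le N}\frac1nE\Big|\frac{c(n)}n-\kappa\Big|\to0.$$
*Hence $\mathrm{KLU}(N)/\log_2N\to\kappa$ in $L^1$ outside a deterministic set of lengths of logarithmic density zero.*

*Proof.* Take $\Phi(z)=|r^{-1}\sum_{n<r}z_n-\kappa|$. We first show that, in the model,
$$\varepsilon_r:=\limsup_{J\to\infty}\frac1{\ln J}E\int_1^J\Phi(\zeta^0(t),\dots,\zeta^{r-1}(t))\frac{dt}t\longrightarrow0\quad(r\to\infty). \tag{5}$$

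*Step 1: conditional variance.* Condition on the $U$'s and $V$'s, and let $n<n'$. Deleting all points with $e\ge n'$ makes $\zeta^n(t)$ independent of $\zeta^{n'}(t)$. The deletion can change $\zeta^n(t)$ only if some leader has $e>n$ and the earliest such leader is deleted. This has probability at most $u_{n'}/u_{n+1}$, which tends to zero in probability as $n'-n\to\infty$. So the expected conditional variance of $r^{-1}\sum_{n<r}\zeta^n(t)$ tends to zero as $r\to\infty$, uniformly in $t$.

*Step 2: conditional mean.* Extend $\pi_i$ to $i\in\mathbb Z$ by $\pi_{i+1}=\pi_iV_{i+1}$, and put
$$\psi_u(v)=\sum_{i\in\mathbb Z}\Big[\exp\big(-e^v\pi_i\rho(u,V_{i+1})\big)-\exp(-e^v\pi_i)\Big].$$
Each term lies between $0$ and $\exp(-e^v\pi_{i+1})-\exp(-e^v\pi_i)$. Hence $0\le\psi_u\le1$, and the terms with $i<0$ total at most $\exp(-e^v)$. Splitting according to the leaders' value of $\ell$ shows that the conditional mean of $\zeta^n(e^v)$ is $\psi_{U_n}(v+\ln u_n)+o(1)$ as $v\to\infty$.

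Let $\Theta_s$ be the suspension flow over the shift of $(V_i)$ with roof $-\ln V_1$. Points with zero roof are identified with their images. The flow is weakly mixing by hypothesis. The function $\psi_u(v)$ is the value of a function $\Psi_u$ on the suspension at time $v$ along an orbit. Unfolding the sum gives its mean:
$$\frac1hE\int_{\mathbb R}\big[\exp(-e^v\rho(u,V))-\exp(-e^v)\big]dv=\frac{\gamma(u)}h.$$
The bounded functions $\Psi_u$ are monotone in $u$ and have continuous means, so they form a compact subset of $L^2$. Consequently
$$C(s)=\sup_{u,u'}|\mathrm{Cov}(\Psi_u,\Psi_{u'}\circ\Theta_s)|$$
is even and uniformly continuous, and by weak mixing it has Cesàro mean zero.

*Step 3: averaging over $n$.* The $U$'s are independent of the flow. By the ergodic theorem for the flow, the long-run average over $v$ of
$$E\Big(\frac1r\sum_{n<r}\big[\psi_{U_n}(v+\ln u_n)-\gamma(U_n)/h\big]\Big)^2$$
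is at most $r^{-2}\sum_{n,n'<r}EC(\ln u_{|n-n'|})$.

To see that this tends to zero, put $\sigma_n=-\ln u_n$. This sequence is nondecreasing, and $\sigma_r=O(r)$ almost surely. For each $\varepsilon>0$, the set $\{C>\varepsilon\}$ meets only $o(r)$ of the intervals $[j,j+1)$ up to $\sigma_r$. For fixed $l$, each such interval contains $\sigma_n$ for at most $l$ indices $n$ with $\sigma_{n+l}-\sigma_n\ge1$. The remaining indices have density $P(\sigma_l<1)$, which tends to zero as $l\to\infty$. Thus $r^{-1}\sum_{n<r}C(\sigma_n)\to0$ almost surely, and by boundedness in mean.

Finally, $r^{-1}\sum_{n<r}\gamma(U_n)/h\to\kappa$ in $L^1$. This proves (5).

*Step 4: return to the source.* Lemmas 2 and 3 give $\limsup_m\limsup_KEI_k(\Phi)/m\le h\varepsilon_r$. Moreover $\sum_{k<K}I_k(\Phi)\ge m\int_{R_m}^{R_K}\Phi\,dt/t$. Put $d_n=|r^{-1}\sum_{i<r}\xi_{n+i}-\kappa|$. Stationarity and Lemma 5 then give
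$$\limsup_N\frac1{\ln N}\sum_{n\le N}\frac{Ed_n}n\le2\varepsilon_r.$$
We have $|c(n)-\kappa n|\le r+\sum_{l\le n}d_l$. Divide by $n^2$, sum over $n\le N$, and let $N\to\infty$ and then $r\to\infty$. The last assertion is the usual density-zero characterization of a vanishing average of nonnegative terms. ∎

A coin with probability $p$ is non-lattice when $\ln p/\ln(1-p)$ is irrational. Indeed, suppose $V^{i\theta}=\varphi\circ T/\varphi$. Iterating this equation and approximating $\varphi$ by a function of finitely many symbols forces $|EV^{i\theta}|=1$. Then $V^{i\theta}$ is constant, and the constant is 1 because the shift is mixing. This makes the ratio of logarithms rational.

The non-lattice hypothesis cannot simply be omitted.

**Proposition 3.** *For the fair coin, $Ec(N)/N$ equals a nonconstant continuous periodic function of $\log_2N$, plus $o(1)$. In particular, the conclusion of Theorem 2 fails.*

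*Proof.* Let $k=\log_2n+O(1)$ and $w=X_{n-k}^{n-1}$. Condition on the last $b=\lceil3\log_2n\rceil$ symbols of $X_1^n$. By a union bound, w.h.p. $w$ has no period $\le k/2$ and does not recur at a lag $\le2b$.

At larger lags, count (i) the occurrences of $w$, and (ii) the occurrences whose match extends by a symbol on at least one side. Their probabilities per position are $2^{-k}$ and $\frac342^{-k}$. Each event is independent of those more than $k+1$ positions away, and two nearby events have joint probability at most $2^{-3k/2}$. The Chen–Stein theorem [14] bounds the error of Poisson approximation by a constant times the sum, over neighbouring pairs, of the joint probabilities and the products of probabilities. Here this is $O(nk2^{-3k/2})=o(1)$.

The event $\{L_{n-1}=k,\ \xi_n=1\}$ says that count (i) is positive and count (ii) is zero. The approximation for (i) also shows that $L_{n-1}-\log_2n$ is tight. Hence
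$$E\xi_n=\sum_{k\in\mathbb Z}\big(e^{-\frac34n2^{-k}}-e^{-n2^{-k}}\big)+o(1).$$
Expand this in a Fourier series in $\log_2n$ and average over $n\le N$. With $\chi_j=2\pi ij/\ln2$,
$$\frac{Ec(N)}N=\log_2\frac43+\sum_{j\ne0}\frac{\Gamma(\chi_j)\big((4/3)^{\chi_j}-1\big)}{(1-\chi_j)\ln2}N^{-\chi_j}+o(1).$$
The coefficient with $j=1$ is nonzero, since $\log_2(4/3)$ is not an integer. ∎

*4.3. The sharp bound for binary series*

**Theorem 4.** *For a binary source, $\kappa\le\log_2(4/3)$. Equality holds only for the fair coin.*

*Proof.* For $q=1-p$, put $s_j(p)=pq^j+qp^j$, and use the inner product $\langle a,b\rangle=\sum_{j\ge1}a_jb_j/j$. Let $p_-$ and $p_+$ be the conditional probabilities of $X_0=1$ given the past and given the future. Expanding $-\ln[1-(1-u)(1-v)]$ in (1) gives
$$\kappa h=\langle Es(p_-),Es(p_+)\rangle\le E\|s(p_-)\|\;E\|s(p_+)\|. \tag{6}$$
Summing the series, we find
$$\|s(p)\|^2=pq\,[g(p)+g(q)-2\ln(1-pq)],\qquad g(x)=\sum_{j\ge1}\frac{x^{2j-1}-x^{2j}}j.$$
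The function $g$ is concave on $(0,1)$. Indeed, using $2x^{2j-1}\le x^{2j-2}+x^{2j}$,
$$g''(x)=\sum_{j\ge1}\Big[\Big(4j-2+\frac2{j+1}\Big)x^{2j-1}-(4j-2)x^{2j-2}\Big]\le\sum_{j\ge1}\Big(\frac1j+\frac1{j+1}-2\Big)x^{2j-2}<0.$$
Since $g(1/2)=\ln(4/3)$ and $pq\le1/4$, it follows that $\|s(p)\|^2\le4pq\ln(4/3)$.

By convexity, $p^{j-1}+q^{j-1}\ge2^{2-j}$. This gives the known bound $H(p)=\sum_js_j(p)/j\ge4pq\ln2$ for the binary entropy. Therefore
$$\|s(p)\|^2\le H(p)\log_2(4/3),$$
with strict inequality unless $p\in\{0,\frac12,1\}$. Since $EH(p_\pm)=h$, the bound follows from (6) and Jensen's inequality.

Equality forces $H(p_-)=h>0$ almost surely, and hence $p_-=1/2$ almost surely. This is the fair coin, which attains the bound by (1). ∎

*4.4. Consequences for river flow series*

Table 1 evaluates (1) for three sources. The seasonal source has six months of fair coin symbols followed by six months of zeros. For it, $U$ and $V$ each equal $1/2$ or $1$ with equal probability, so $\kappa=\frac12\log_2(4/3)$. For a coin, $\kappa=\|s(p)\|^2/H(p)$.

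| Source | Limit of KLL, $h/\ln2$ | $\kappa$ |
|---|---|---|
| Fair coin | 1 | 0.415 |
| Coin with $p=1/8$ | 0.544 | 0.159 |
| Seasonal source | 0.500 | 0.208 |

**Table 1** Limiting constants of the two measures.

The last two rows are ordered oppositely by the two measures. A fall in the KLU therefore need not mean a fall in entropy.

Theorems 1 and 2 also show that the KLU grows on the scale $\log_2N$, which accounts for its increase with record length in [1]. Records of different lengths should be compared through $\mathrm{KLU}/\log_2N$. Table 2 makes this division for the published values.

| River | 1926–1990 ($N=780$) | 1926–1945 ($N=240$) | 1946–1965 ($N=240$) | 1966–1990 ($N=300$) |
|---|---|---|---|---|
| Miljacka | 0.521 | 0.532 | 0.499 | 0.554 |
| Bosnia | 0.523 | 0.519 | 0.510 | 0.543 |

**Table 2** The KLU values of [1] divided by $\log_2N$.

In [1] the KLU of the whole period exceeds that of every subinterval. After the division it lies within their range. The minimum in 1946–1965 remains, but the subsequent rise is smaller.

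All eight entries exceed $\log_2(4/3)$. An asymptotic bound does not exclude this for $N\le780$. By Theorem 4, however, these numbers cannot be the long-run values of any stationary ergodic binary source of positive entropy, and they merit recomputation from the original records.

## 5 Concluding remarks

We have identified the quantity measured by the KLU for every stationary ergodic finite-alphabet source of positive entropy. It is the constant $\kappa$ of (1), which depends on the laws of the forward and backward conditional probabilities and is not determined by the entropy rate. The same limit laws hold for the number of irreducible longest previous factor values. Logarithmic averaging always gives convergence. For non-lattice sources it can be dropped outside a set of lengths of logarithmic density zero, whereas for the fair coin it cannot.

The theorems concern a fixed encoding threshold and give no rate of convergence. They therefore supply no significance test for the change reported in 1946–1965. We have not determined whether the convergence in Theorem 1 is almost sure, or whether the exceptional set in Theorem 2 can be removed.
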